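\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Cl}{\mathcal{C}l}
\newcommand{\s}{\sigma}

\title[Simulation of subshifts without hierarchical tilings]{The simulation order on subshifts\\ without hierarchical tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Aubrun and Sablik describes, in terms of computability, the subshifts that can be obtained from a given one by five dynamical operations. We give a short self-contained proof, valid in all dimensions, which uses no aperiodic tile set and no simulation theorem. Each site launches one Turing machine from a marker, and the markers are forced by forbidding a symbol \emph{after} a sub-action. The order on languages is enumeration reducibility and the initial subshift has at least two points; we show that both conventions are needed.
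\end{abstract}

\maketitle

\section*{Introduction}

A subshift is the set of colourings of $\Z^d$ that avoid a given family of patterns, finite or not. New subshifts arise from old ones by products, finite type conditions, factors, sub-actions and superpositions. Aubrun and Sablik~\cite{AS09} compared the resulting order with a computability order: $\T$ simulates $\Y$ exactly when the patterns missing from $\Y$ can be enumerated from those missing from $\T$.

The hard part is to build $\Y$ from $\T$. Local rules describe the run of a Turing machine once an origin is marked~\cite{Wang}, but they also allow configurations with no origin, in which nothing is computed. The usual remedy is a hierarchy of finite computation zones. In~\cite{AS09}, following Hochman~\cite{Hoc09}, the zones come from three substitutions and from Mozes' theorem~\cite{Moz89}, and the construction is written out for one-dimensional $\T$ and $\Y$. Jeandel and Vanier~\cite{JV19} later treated the result as an analogue of the relative Higman embedding theorem, using enumeration reducibility. To our knowledge, their proof relies on the simulation theorem for effective subshifts~\cite{Hoc09,AS13,DRS12}, and so again on a hierarchical construction.

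We observe that no hierarchy is needed, because the operations may be applied in any order. Give every site $i$ of the future configuration its own space, in which one machine checks the patterns located at $i$. Take the sub-action that retains one site of each space. The requirement that every machine has its origin at the retained site now concerns single letters, so it is a finite type condition. This proves the closure theorem (Theorem~\ref{main}). It does not reprove Hochman's theorem, where no condition may follow the sub-action.

The other ingredients are known. Computation from a marked origin goes back to Wang~\cite{Wang}, and starting a computation at every site of a line recalls the diagonal-constrained tilings of Kahr, Moore and Wang~\cite{KMW}. The diagonal copying of the input and the use of superposed copies of $\T$ as an oracle are taken from~\cite{AS09}.

Read literally, the statement of~\cite{AS09} needs two corrections. The subshift $\T$ must have at least two points, and a reduction must be allowed to wait for several oracle answers. The second correction is, to our knowledge, due to~\cite{JV19}. It only strengthens the hard inclusion, and without it the easy inclusion is false (Proposition~\ref{single}).

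Sections~\ref{defs} and~\ref{ops} fix the notation and recall the operations. Section~\ref{machines} encodes a machine started at a marked site. Section~\ref{order} proves the theorem. It ends with two complements that the proof does not use, one of which lowers the dimension $d+d'+2$ of the construction in~\cite{AS09} to $\max(d,d')+1$.

\section{Definitions}\label{defs}

\subsection{Patterns and tilings}
Alphabets are finite and nonempty. A \emph{configuration} is a map $x:\Z^d\to\A$, with $d\ge1$, and its shifts are $(\s^ix)(u)=x(i+u)$. A \emph{pattern} is a map $p$ from a finite subset of $\Z^d$, its \emph{support}, to $\A$. The \emph{cylinder} $[p]$ is the set of configurations extending $p$. We say that $p$ \emph{appears} in $x$ at $i$ if $\s^ix\in[p]$. A \emph{language} is a set of \emph{elementary} patterns, that is, patterns with a support of the form $[-n,n]^d$. For a language $\Lang$, let $\T_\Lang$ be the set of configurations in which no pattern of $\Lang$ appears.

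\subsection{Subshifts}
A \emph{subshift} is a closed shift-invariant subset $\T$ of the compact space $\A^{\Z^d}$. We write $\Lang(\T)^c$ for the set of elementary patterns that appear in no configuration of $\T$, so that $\T=\T_{\Lang(\T)^c}$. A subshift is \emph{of finite type} if it is $\T_\Lang$ for a finite $\Lang$. When the alphabet is a product, the components of a configuration are its \emph{layers}.

\section{Operations on subshifts}\label{ops}

\subsection{The five operations}
Let $\X,\X'$ be subshifts of dimension $d$. The operations of~\cite{AS09} are the following.
\begin{itemize}
\item \textbf{Product:} form $\X\times\X'$.
\item \textbf{Finite type:} forbid finitely many more patterns. Equivalently, impose at every site a \emph{local rule}, that is, a condition on a fixed finite window.
\item \textbf{Factor:} take the image of $\X$ under a map $\pi$ such that $\pi(x)(i)$ is a fixed function of the restriction of $\s^ix$ to a fixed finite window.
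\item \textbf{Sub-action:} form $\{x\circ h: x\in\X\}$, where $h:\Z^k\to\Z^d$ parametrizes a subgroup.
\item \textbf{Superposition:} given $\Z^{d+k}=G\oplus G'$ and an identification of $G$ with $\Z^d$, take all configurations whose restriction to each coset of $G$ lies in $\X$. These are families of independent elements of $\X$ indexed by $G'$.
\end{itemize}
Let $\Cl(\T)$ be the smallest class that contains $\T$ and is stable under these operations. We say that $\T$ \emph{simulates} $\Y$ if $\Y\in\Cl(\T)$.

\subsection{Working with layers}

\begin{lemma}\label{layers}
Let $\T$ be a subshift with at least two configurations.
\begin{enumerate}
\item Every subshift of finite type belongs to $\Cl(\T)$.
\item If $\X,\X'\in\Cl(\T)$ have the same dimension, then the set of configurations of $\X$ whose given layer lies in $\X'$ belongs to $\Cl(\T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $\A_0$ of letters appearing in $\T$ has at least two elements. Superposing $\T$ along a new axis and restricting to that axis gives $\A_0^\Z$. Products and factors then give $\B^\Z$ for every $\B$, superposition gives $\B^{\Z^k}$, and it remains to forbid finitely many patterns.

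(2) In $\X\times\X'$, require the given layer to equal the $\X'$ component, then erase this component.
\end{proof}

\section{Simulation of a Turing machine from a marked site}\label{machines}

\subsection{Machines with an $N$-dimensional tape}
We use Turing machines with one head and with tape $\Z^N$. Each cell holds a read-only input letter from an alphabet $\C$ and a work symbol. Initially the work symbols are blank and the head is at the origin. In one step the head reads its cell, rewrites the work symbol, changes state and moves by at most one cell.

Such a machine can execute any algorithm that queries the input at computed sites. It marks the origin and performs ordinary computations on the first axis. To read a site $w$, it lays a trail of arrows from $0$ to $w$ on a separate track, one cell at a time, shuttling along the trail to update its counters. It then erases the trail.

A set $E\subseteq\C^{\Z^N}$, not necessarily shift-invariant, is \emph{effectively closed} if its complement is the union of a recursively enumerable family of cylinders. Listing these cylinders and testing them in turn gives a machine that runs forever exactly on the inputs in $E$.

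\subsection{A subshift with marks}

\begin{proposition}\label{mark}
Let $E\subseteq\C^{\Z^N}$ be effectively closed. There is a subshift $\widehat E\subseteq(\C\times\{0,1\})^{\Z^N}$, obtained from a subshift of finite type of dimension $N+1$ by a sub-action and a factor, such that
\[
z\in E\iff (z,m)\in\widehat E\ \text{ for some $m$ with } m(0)=1 .
\]
\end{proposition}

\begin{proof}
Take a machine that runs forever exactly on $E$. We define a subshift of finite type on $\Z^N\times\Z$, whose last coordinate $s$ is time. It has three layers.
\begin{itemize}
\item \textbf{Input.} A letter of $\C$, constant in the time direction.
\item \textbf{Signs.} A vector of $\{-,0,+\}^{N+1}$. Its $j$-th component is constant along all axes but the $j$-th. Along the $j$-th axis, two consecutive values must be $(-,-)$, $(-,0)$, $(0,+)$ or $(+,+)$.
\item \textbf{Run.} A work symbol, possibly with a head and its state. The halting state is forbidden. Where the last sign is $0$, the symbol is blank, and it carries a head, in the initial state, exactly if all signs are $0$. Where the last sign is $+$, the content is computed from the neighbouring cells at time $s-1$ by the transition rule of the machine (extended arbitrarily to neighbourhoods with several heads).
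\end{itemize}
Restrict to $s=0$, keep the input $z$, and put $m=1$ exactly where all signs are $0$. This defines $\widehat E$.

If $m(0)=1$, the rules force the sign vector at every site to be the vector of signs of its coordinates. So the third layer is the initial configuration at time $0$ and, by induction, the run on $z$ at times $s\ge0$. This run never halts, hence $z\in E$. Conversely, if $z\in E$, then the true signs and the run on $z$, with blanks at negative times, satisfy all the rules.
\end{proof}

\section{Study of the simulation order}\label{order}

\subsection{An order on languages}

\begin{definition}
We write $\Lang\preceq\Lang'$ if there is a recursively enumerable set of pairs $(p,D)$, called \emph{axioms}, with $p$ an elementary pattern and $D$ a finite set of elementary patterns, such that
\[
p\in\Lang\iff D\subseteq\Lang'\text{ for some axiom }(p,D).
\]
\end{definition}

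This is enumeration reducibility~\cite{FR59}. It is reflexive, and substituting axioms into axioms shows that it is transitive.

The order of~\cite{AS09} is defined by \emph{semi-oracle} machines, which stop at the first positive answer of the oracle. Such a machine is described by its runs with all answers negative: take the axiom $(p,\{q\})$ if this run on input $p$ asks about $q$, and $(p,\emptyset)$ if it halts. Every semi-oracle reduction is therefore a reduction in our sense, with $|D|\le1$. Larger sets $D$ are needed for factors and sub-actions, where \emph{all} preimages of a pattern must be excluded.

The next lemma is a standard compactness argument (compare~\cite{Jea15}).

\begin{lemma}\label{compact}
Let $\Lang$ be a language, and let $U_p$ be a finite union of cylinders, computable from the elementary pattern $p$. Then $\{p: U_p\cap\T_\Lang=\emptyset\}\preceq\Lang$. In particular $\Lang(\T_\Lang)^c\preceq\Lang$.
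\end{lemma}

\begin{proof}
Let $(p,D)$ be an axiom if, for some $r$, every $x\in U_p$ has a pattern of $D$ appearing at a site of $[-r,r]^d$. For fixed $r$ this involves finitely many sites and is decidable, so the axioms are recursively enumerable. By compactness of $U_p$, we have $U_p\cap\T_\Lang=\emptyset$ exactly when some axiom $(p,D)$ has $D\subseteq\Lang$. For the last claim take $U_p=[p]$.
\end{proof}

\subsection{Closure theorem}

\begin{theorem}\label{main}
Let $\T$ be a subshift with at least two configurations. Then
\[
\Cl(\T)=\{\T_\Lang:\Lang\preceq\Lang(\T)^c\},
\]
where $\Lang$ ranges over languages of all dimensions and alphabets. Equivalently, $\T$ simulates a subshift $\Y$ if and only if $\Lang(\Y)^c\preceq\Lang(\T)^c$.
\end{theorem}

The two forms are equivalent by Lemma~\ref{compact} and the identity $\Y=\T_{\Lang(\Y)^c}$. The hypothesis on $\T$ is necessary: the five operations preserve the property of having at most one configuration, whereas the right-hand side contains every full shift.

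\subsubsection{Direct inclusion}
The right-hand side contains $\T$, so it suffices to check that it is stable. Let $\Lang_1,\Lang_2\preceq\Lang(\T)^c$.
\begin{itemize}
\item The product $\T_{\Lang_1}\times\T_{\Lang_2}$ is defined by forbidding the patterns whose first layer is in $\Lang_1$ or whose second layer is in $\Lang_2$.
\item A finite type condition adds a finite set to $\Lang_1$.
\item A superposition of $\T_{\Lang_1}$ is defined by forbidding the elementary patterns that contain a pattern of $\Lang_1$ placed along $G$.
\item A factor or a sub-action is an image $f(\T_{\Lang_1})$, where $f^{-1}[p]$ is a finite union of cylinders computable from $p$. It is defined by forbidding the $p$ with $f^{-1}[p]\cap\T_{\Lang_1}=\emptyset$.
\end{itemize}
In each case the new forbidden language is $\preceq\Lang(\T)^c$. This is immediate in the first three cases, and follows from Lemma~\ref{compact} in the last.

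\subsubsection{Reciprocal inclusion}
Let $\T\subseteq\A^{\Z^d}$ and $\Y=\T_\Lang\subseteq\B^{\Z^{d'}}$, with $\Lang\preceq\Lang(\T)^c$. If the reduction has no axiom, then $\Y$ is a full shift and Lemma~\ref{layers} applies. Otherwise let $(p_n,D_n)_{n\in\N}$ be a computable list of the axioms, with repetitions allowed.

Say that a sequence $(t_n)_{n\in\N}$ in $\A^{\Z^d}$ \emph{certifies} $y\in\B^{\Z^{d'}}$ if, for every $n$,
\begin{equation}\tag{$\star$}
y\in[p_n]\ \Longrightarrow\ t_n\in[q]\ \text{ for some }q\in D_n .
\end{equation}
We need two facts.
\begin{enumerate}
\item[(a)] \emph{If a sequence in $\T$ certifies $y$, then no pattern of $\Lang$ appears in $y$ at the origin.} Indeed, a pattern of $\Lang$ is some $p_n$ with $D_n\subseteq\Lang(\T)^c$, and for this $n$ the conclusion of $(\star)$ is false.
\item[(b)] \emph{Some sequence $(t^\circ_n)$ in $\T$ certifies every $y\in\Y$.} Choose $t_n^\circ\in\T$ with a pattern of $D_n$ at the origin if $D_n\not\subseteq\Lang(\T)^c$, and arbitrarily otherwise. If $y\in\Y\cap[p_n]$, then $p_n\notin\Lang$, so we are in the first case.
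\end{enumerate}

Write the sites of $\Z^N=\Z^{d'}\times\Z^d\times\Z$ as $(u,v,n)$, and put
\[
E=\bigl\{(b,a)\in(\B\times\A)^{\Z^N}:\ \bigl(a(0,\cdot,n)\bigr)_{n\in\N}\text{ certifies }b(\cdot,0,0)\bigr\}.
\]
For each $n$, condition $(\star)$ excludes finitely many cylinders, computable from $n$. So $E$ is effectively closed, and $\widehat E\in\Cl(\T)$ by Proposition~\ref{mark} and Lemma~\ref{layers}(1).

\medskip
\noindent\textbf{Construction of $\Y$.}

\smallskip
\noindent\emph{Step 1: one machine per site.} Superpose $\widehat E$ along $\Z^{d'}$. A configuration is now a family $(b_i,a_i,m_i)_{i\in\Z^{d'}}$ of elements of $\widehat E$.

\smallskip
\noindent\emph{Step 2: the oracle.} Require $a_i(u,\cdot,n)\in\T$ for all $i,u,n$. This says that the layer $a$ lies in a superposition of $\T$, so Lemma~\ref{layers}(2) allows it.

\smallskip
\noindent\emph{Step 3: the input.} For each basis vector $e$ of $\Z^{d'}$, impose the local rule
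\[
b_{i+e}(u,v,n)=b_i(u+e,v,n).
\]

\smallskip
\noindent\emph{Step 4: the marks.} Take the sub-action on the subgroup $\{(i,0):i\in\Z^{d'}\}$ of $\Z^{d'}\times\Z^N$. Then forbid the mark $0$, and keep only the layer $b$.

\smallskip
The result is a subshift $\Y'\in\Cl(\T)$. It consists of the configurations $i\mapsto b_i(0)$, for the families that satisfy Steps 1--3 and have $m_i(0)=1$ for all $i$.

\medskip
\noindent\textbf{Proof that $\Y'\subseteq\Y$.} Take such a family and let $y(i)=b_i(0)$. By Step~3, $b_i(u,0,0)=b_{i+u}(0)=y(i+u)$, that is, $b_i(\cdot,0,0)=\s^iy$. Since $m_i(0)=1$, we have $(b_i,a_i)\in E$. By Step~2, $\s^iy$ is therefore certified by a sequence in $\T$. By (a), no pattern of $\Lang$ appears in $y$ at $i$. As $i$ is arbitrary, $y\in\Y$.

\medskip
\noindent\textbf{Proof that $\Y\subseteq\Y'$.} Given $y\in\Y$, put
\[
b_i(u,v,n)=y(i+u),\qquad a_i(u,v,n)=t^\circ_{|n|}(v).
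\]
The conditions of Steps 2 and 3 hold. Since $\s^iy\in\Y$, fact (b) gives $(b_i,a_i)\in E$. So there is $m_i$ with $(b_i,a_i,m_i)\in\widehat E$ and $m_i(0)=1$. This family shows that $y\in\Y'$, and Theorem~\ref{main} is proved.\qed

\subsection{Two complements}
We first show, by a routine finite extension argument, that the direct inclusion fails if the semi-oracle definition is taken literally.

\begin{proposition}\label{single}
There are a subshift $\T$ with at least two configurations and a factor $\Y$ of $\T$ such that $\Y\neq\T_\Lang$ whenever $\Lang\preceq\Lang(\T)^c$ by axioms with $|D|\le1$.
\end{proposition}

\begin{proof}
Given $f:\{1,2,\dots\}\to\{0,\mathsf a,\mathsf b\}$, let $\X_f\subseteq\{0,\mathsf a,\mathsf b\}^\Z$ be the subshift of configurations with at most two nonzero letters, in which two nonzero letters at distance $k$ must both equal $f(k)$. Let $\Y_f$ be its image under $\mathsf a,\mathsf b\mapsto1$. The configuration $y_n$ with $1$ exactly at $0$ and $n$ lies in $\Y_f$ if and only if $f(n)\ne0$. For $|D|\le1$, the condition $D\subseteq\Lang(\X_f)^c$ either does not depend on $f$, or has the form $f(k)\neq c$ with $c\in\{\mathsf a,\mathsf b\}$.

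There are countably many recursively enumerable sets of such axioms. We treat them in turn, fixing finitely many values of $f$ each time. Let $n$ be the least integer where $f$ is still undefined, and let $\Lang_g$ be the language that the current axioms derive from $\Lang(\X_g)^c$.

If $y_n\in\T_{\Lang_g}$ for every total extension $g$ with $g(n)=0$, put $f(n)=0$. Then the final $f$ has $y_n\in\T_{\Lang_f}\setminus\Y_f$.

Otherwise there are such a $g$ and an axiom $(p,D)$ with $p$ appearing in $y_n$ and $D\subseteq\Lang(\X_g)^c$. We can secure this inclusion for $f$ while giving $f(n)$ a nonzero value. If it has the form $f(n)\ne c$, take for $f(n)$ the other nonzero letter. If it has the form $f(k)\neq c$ with $k\neq n$, put $f(k)=g(k)$ and $f(n)=\mathsf a$. If it does not depend on $f$, put $f(n)=\mathsf a$. Then the final $f$ has $y_n\in\Y_f\setminus\T_{\Lang_f}$.

Take $\T=\X_f$ and $\Y=\Y_f$.
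\end{proof}

The construction above reaches dimension $d+2d'+1$. Aubrun and Sablik ask whether their own dimension $d+d'+2$ can be reduced. It can, if the configurations are moved past the machine.

\begin{proposition}\label{dim}
Let $\T$ have dimension $d$ and at least two configurations. Every $\Y\in\Cl(\T)$ of dimension $d'$ can be obtained from $\T$ through subshifts of dimension at most $\max(d,d')+1$.
\end{proposition}

\begin{proof}
The proof of Lemma~\ref{layers}(1) obtains a subshift of finite type of dimension $k$ without exceeding dimension $\max(d+1,k)$. We may thus keep the notation of the reciprocal inclusion.

For $\X\in\Cl(\T)$ of dimension $k$, define $W(\X)\in\Cl(\T)$ as follows. Superpose $\X$ along a new axis, obtaining slices $x_s\in\X$ for $s\in\Z$. Add a layer of \emph{instructions} $\mu_s\in\{\pm e_1,\dots,\pm e_k,*\}$, constant on each slice. Impose the local rule $x_{s+1}=\s^{\mu_s}x_s$ whenever $\mu_s\neq*$. The \emph{column} at $u$ is the sequence $(\mu_s,x_s(u))_{s\in\Z}$. It lists the letters met along a walk, and each $*$ starts a new walk in an arbitrary new configuration of $\X$. The columns form a sub-action of $W(\X)$.

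Fix two computable sequences of instructions indexed by $\N$. The first, $\beta$, has no $*$ and describes a walk from $0$ that visits all of $\Z^{d'}$. The second is $\alpha=\alpha^0*\alpha^1*\cdots$, where the finite walk $\alpha^n$ from $0$ in $\Z^d$ covers the supports of the patterns of $D_n$. Give each site the letter written at its first visit. Then any sequence of letters along $\beta$ spells a configuration $y$, and any sequence of letters along $\alpha$ spells, for each $n$, enough of a configuration $t_n$ to evaluate $(\star)$.

Let $E'$ be the set of pairs $(\xi,\eta)$ of bi-infinite sequences of instructions and letters which, for $s\ge0$, follow $\beta$ and $\alpha$ respectively and spell data satisfying $(\star)$ for all $n$. This set is effectively closed with $N=1$, so $\widehat{E'}$ is built in dimension~$2$. In $\widehat{E'}$, require $\eta$ to be a column of $W(\T)$. Superpose the result along $\Z^{d'}$, and require the sequences $\xi_i$ to form a configuration of $W(\B^{\Z^{d'}})$. Finally restrict to $s=0$, forbid the mark $0$, and keep the letters of $\B$. No dimension exceeds $\max(d,d')+1$.

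If $y$ is obtained in this way, then $\xi_i$ spells $\s^iy$ and $\eta_i$ spells parts of configurations of $\T$, so $y\in\Y$ by (a). Conversely, let $y\in\Y$. Take the configuration of $W(\B^{\Z^{d'}})$ with slice $y$ at $s=0$ and instructions $\beta$, and let every $\eta_i$ spell $(t_n^\circ)$ along $\alpha$, using the instruction $*$ for $s<0$ in both cases. By (b), every $(\xi_i,\eta_i)$ lies in $E'$, so it can be marked at $0$. Hence $y$ is obtained.
\end{proof}

\section*{Conclusion}

The closure theorem requires only the encoding of a Turing machine started at a marked site. Hierarchical tilings serve the stronger purpose of realizing a subshift with no finite type condition after the sub-action. The bound of Proposition~\ref{dim} is optimal for $d=d'=1$, since without leaving dimension one a full shift produces only sofic subshifts. We do not know whether it is optimal for all $d$ and $d'$.

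\begin{thebibliography}{KMW62}

\bibitem[AS09]{AS09} N. Aubrun and M. Sablik, \emph{An order on sets of tilings corresponding to an order on languages}, STACS 2009, LIPIcs 3, 99--110.

\bibitem[AS13]{AS13} N. Aubrun and M. Sablik, \emph{Simulation of effective subshifts by two-dimensional subshifts of finite type}, Acta Appl. Math. 126 (2013), 35--63.

\bibitem[DRS12]{DRS12} B. Durand, A. Romashchenko and A. Shen, \emph{Fixed-point tile sets and their applications}, J. Comput. System Sci. 78 (2012), 731--764.

\bibitem[FR59]{FR59} R. M. Friedberg and H. Rogers, \emph{Reducibility and completeness for sets of integers}, Z. Math. Logik Grundlagen Math. 5 (1959), 117--125.

\bibitem[Hoc09]{Hoc09} M. Hochman, \emph{On the dynamics and recursive properties of multidimensional symbolic systems}, Invent. Math. 176 (2009), 131--167.

\bibitem[Jea15]{Jea15} E. Jeandel, \emph{Enumeration reducibility in closure spaces with applications to logic and algebra}, arXiv:1505.07578.

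\bibitem[JV19]{JV19} E. Jeandel and P. Vanier, \emph{A characterization of subshifts with computable language}, STACS 2019, LIPIcs 126, 40:1--40:16.

\bibitem[KMW62]{KMW} A. S. Kahr, E. F. Moore and H. Wang, \emph{Entscheidungsproblem reduced to the $\forall\exists\forall$ case}, Proc. Nat. Acad. Sci. USA 48 (1962), 365--377.

\bibitem[Moz89]{Moz89} S. Mozes, \emph{Tilings, substitution systems and dynamical systems generated by them}, J. Analyse Math. 53 (1989), 139--186.

\bibitem[Wan63]{Wang} H. Wang, \emph{Dominoes and the AEA case of the decision problem}, Proc. Sympos. Mathematical Theory of Automata, Polytechnic Press, 1963, 23--55.

\end{thebibliography}

\end{document}
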